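\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=160mm,textheight=232mm,centering]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\title[Equal sums and close divisors without entropy]
{Equal subset sums and close divisors without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
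For $k\geq2$, let $\alpha_k$ be the critical exponent $a$ for almost all integers $n$ to have $k$ divisors within a factor $1+(\log n)^{-a}$ of one another. Let $\A$ contain each positive integer $i$ independently with probability $1/i$, and let $\beta_k$ be the critical exponent $c$ for $\A\cap[D^c,D]$ to have, with high probability, $k$ subsets with a common sum. We give a short proof of the identity $\alpha_k=\beta_k/(1-\beta_k)$, which was conjectured by Ford, Green and Koukoulopoulos and proved by Mao and Song and by Hou and Zhao. Both earlier proofs rest on the description of $\beta_k$ by entropy conditions. We show directly that approximately equal sums can almost always be replaced by exactly equal sums, once the range of summands is slightly enlarged.
\end{abstract}
\maketitle

\section{Introduction}

Given an integer $k\geq2$ and a real number $a$, consider the integers $n\geq2$ that have divisors
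\begin{equation}\label{eq:close}
 d_1<\cdots<d_k\leq d_1\bigl(1+(\log n)^{-a}\bigr).
\end{equation}
The exponent $\alpha_k$ is the supremum of those $a$ for which these integers have natural density one.

The value $\alpha_2=\log3-1$, predicted by Erd\H{o}s, follows from an upper bound of Erd\H{o}s and Hall \cite{EH} and a lower bound of Maier and Tenenbaum \cite{MT84}. For $k\geq3$, later work of Maier and Tenenbaum \cite{MT09} yields $0<\alpha_k\leq(\log2)/(k+1)$; see \cite[Section~1.4]{FGK}.

Ford, Green and Koukoulopoulos \cite{FGK} compared divisors with subset sums of the logarithmic random set $\A\subseteq\N$, for which the events $i\in\A$ are independent and have probability $1/i$. They defined $\beta_k$ as the supremum of all $c<1$ such that the probability that $\A\cap[D^c,D]$ has $k$ distinct subsets with a common sum tends to one as $D\to\infty$. A short transference argument \cite[Theorem~6]{FGK} shows that
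\begin{equation}\label{eq:lower}
 \alpha_k\geq\frac{\beta_k}{1-\beta_k}\qquad(k\geq2),
\end{equation}
and they expected this to be sharp.

\begin{conjecture}[Ford--Green--Koukoulopoulos \cite{FGK}]
Equality holds in \eqref{eq:lower}.
\end{conjecture}

The conjecture was settled by Mao and Song \cite{MS} and by Hou and Zhao \cite{HZ}. The purpose of this paper is to give a simpler proof.

\begin{theorem}\label{thm:main}
The identity $\alpha_k=\beta_k/(1-\beta_k)$ holds for all integers $k\geq2$.
\end{theorem}

Both earlier proofs depend on \cite[Theorem~7]{FGK}, a difficult result which places $\beta_k$ between two thresholds defined by entropy conditions on flags of subspaces. (Some corrections to its proof are given in \cite{MS}.) They show that the two thresholds agree, and then adapt the entropy upper bound to translated sums.

We need none of these three steps. Close divisors produce subsets of $\A\cap(D^c,D]$ whose sums agree up to an error vector from a small set. Theorem~\ref{thm:exact} says that, outside an event of probability $o(1)$, such subsets force exactly equal sums in $\A\cap(D^c,D^{1+\eps}]$. The reverse of \eqref{eq:lower} then follows from the definition of $\beta_k$. Theorem~\ref{thm:exact} is deduced from a one-dimensional estimate, Lemma~\ref{lem:signed}, which is proved by induction. The only results we quote are \eqref{eq:lower}, the positivity of $\alpha_k$, and classical estimates for primes. None of them involves the entropy framework.

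Several ingredients are borrowed. Lemma~\ref{lem:signed} is a version of the iteration of Maier and Tenenbaum \cite{MT84}. The greedy choice of pivots, and the summation over them, come from \cite[Section~4]{FGK}. The use of the labels $\zero,\omega_j,\one-\omega_j$ on ranges of rapidly decreasing length was suggested by the reference system in \cite[Section~2]{HZ}. In Section~\ref{sec:divisors}, the passage to independent prime factors and the treatment of small primes as translations follow \cite[Section~3]{HZ}, and the Poisson coupling is modelled on that of Arratia \cite{Arratia}.

We write $\one=(1,\ldots,1)$ and $\zero=(0,\ldots,0)$, use $\tau$ for the divisor function, and let $\mathbb I_H$ be the indicator of an event $H$. Implied constants are absolute in the proof of Lemma~\ref{lem:signed}. Elsewhere they may depend on $k$ and the other fixed parameters.

\section{Signed sums and translated sums}\label{sec:sums}

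\begin{definition}
Let $S\subset\N$ be finite. A \emph{signed sum} of $S$ is a number $\sum_{a\in S}\eps_aa$ with all $\eps_a\in\{-1,0,1\}$. For $Z\subseteq\Z^k$, a \emph{$Z$-relation} in $S$ consists of pairwise distinct subsets $B_1,\ldots,B_k\subseteq S$ with
\[
 \Bigl(\sum_{a\in B_1}a,\ \ldots,\ \sum_{a\in B_k}a\Bigr)\in Z+\Z\one.
\]
An \emph{exact relation} is a $\{\zero\}$-relation, that is, a family of $k$ distinct subsets with a common sum.
\end{definition}

We first show that a given dense set of integers is likely to contain a signed sum of slightly larger elements of $\A$.

\begin{lemma}\label{lem:signed}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $200\leq N\leq Y$ be integers, and let $U$ be the set of nonzero signed sums of $\A\cap(N,Y]$. Then every $E\subseteq[-N,N]\cap\Z$ satisfies
\[
 |E|\cdot\Prob(E\cap U=\varnothing)\leq1+100N(N/Y)^\delta.
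\]
\end{lemma}

The idea is that each new element of $\A$ nearly triples a sparse set of targets, while raising the logarithm of the scale by about $1<\log3$ on average.

\begin{proof}
Fix $Y$. Call a pair $(y,F)$ \emph{admissible} if $y\geq200$ is an integer and $F=-F$ is a nonempty set of integers in $[-20y,20y]$. Let $f(y,F)$ be the probability that no signed sum of $\A\cap(y,Y]$ lies in $F$. We shall prove that, for a small absolute constant $\sigma\in(0,1/2)$ and all admissible pairs,
\begin{equation}\label{eq:potential}
 f(y,F)\leq\Phi(y,F)^\sigma,\qquad\text{where}\quad
 \Phi(y,F)=\frac{100y}{|F|}\Bigl(\frac yY\Bigr)^{1/50}.
\end{equation}
This gives the lemma with $\delta=\sigma/50$. Indeed, we may assume $|E|\geq2$, and then $F=(E\cup-E)\setminus\{0\}$ satisfies $|E|-1\leq|F|\leq100N$ and $\Prob(E\cap U=\varnothing)=f(N,F)$.

We use downward induction on $y$. If $y>Y/1000$, then $\Phi(y,F)\geq1$ because $|F|\leq41y$. If $0\in F$, then $f(y,F)=0$. So suppose that $y\leq Y/1000$ and $0\notin F$, and put $\rho=|F|/y\leq41$. Let $a$ be the least element of $\A$ exceeding $y$. Its law is given by
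\begin{equation}\label{eq:next}
 \Prob(a>n)=\prod_{y<i\leq n}\Bigl(1-\frac1i\Bigr)=\frac yn
 \qquad(n=y,y+1,\ldots).
\end{equation}
Set
\[
 y'=a+\lfloor a/20\rfloor,\qquad F'=F+\{-a,0,a\}.
\]
The pair $(y',F')$ is admissible, since $20y'\geq21a-19>a+20y$.

Let $H$ be the event that $400y<a\leq800y$ and $a+m\in\A$ for some positive $m\in F$. For $a$ in this range we have $a+m\leq y'\leq Y$. Thus $H$ is determined by $a$ and $\A\cap(a,y']$, and on $H$ the signed sum $(a+m)-a$ lies in $F$.

Condition on $a$ and $\A\cap(a,y']$. This does not change the law of $\A$ beyond $y'$. If $a\leq Y$, any signed sum of $\A\cap(y',Y]$ lying in $F'$ can be moved into $F$ by adding $0$ or $\pm a$. If $a>Y$, then $\Phi(y',F')\geq1$. The induction hypothesis therefore gives
\[
 f(y,F)\leq\E\bigl[\Phi(y',F')^\sigma\,\mathbb I_{H^c}\bigr]
 =\Phi(y,F)^\sigma\,\E\bigl[(R/g)^\sigma\,\mathbb I_{H^c}\bigr],
\]
where $R=(y'/y)^{51/50}\geq1$ and $g=|F'|/|F|\in[1,3]$. We have $3R/g\geq1$, and concavity gives $(3/g)^\sigma\leq1+\sigma(3/g-1)\leq1+\sigma(3-g)$. Hence
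\begin{equation}\label{eq:three}
 3^\sigma\,\E\bigl[(R/g)^\sigma\,\mathbb I_{H^c}\bigr]
 \leq\E R^\sigma+\sigma\,\E\bigl[R^\sigma(3-g)\bigr]-\Prob(H).
\end{equation}
It remains to show that the right side is at most $3^\sigma$.

For the first term, put $s=51\sigma/50<1$. We have $y'\leq1.06(a-1)$ because $a>200$, and \eqref{eq:next} gives $\Prob(a-1\geq uy)\leq1/u$ for all real $u\geq1$. Thus
\[
 \E R^\sigma\leq\frac{1.06^s}{1-s}
 =\exp\bigl((1+\log1.06)s+O(s^2)\bigr)\leq3^\sigma
\]
for small $\sigma$, since $\frac{51}{50}(1+\log1.06)<1.08<\log3$.

For the second term, let $\nu(n)=|F\cap(F+n)|$, so that $\sum_{n\in\Z}\nu(n)=|F|^2$. By inclusion--exclusion, $(3-g)|F|\leq2\nu(a)+\nu(2a)$. Also $R^\sigma\leq2a/y$, and $\Prob(a=n)\leq1/n$. Therefore
\[
 \E\bigl[R^\sigma(3-g)\bigr]
 \leq\frac2{y|F|}\sum_{n>y}\bigl(2\nu(n)+\nu(2n)\bigr)\leq6\rho.
\]

Finally, $\Prob(400y<a\leq800y)=1/800$. Given such an $a$, the $|F|/2$ integers $a+m$ in the definition of $H$ belong to $\A$ independently, each with probability at least $1/(1000y)$. As $\rho\leq41$, we get
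\[
 \Prob(H)\geq\frac{1-e^{-\rho/2000}}{800}\gg\rho.
\]
So $6\sigma\rho\leq\Prob(H)$ if $\sigma$ is a small enough absolute constant. The right side of \eqref{eq:three} is then at most $3^\sigma$, which proves \eqref{eq:potential}.
\end{proof}

We now pass from translated relations to exact ones.

\begin{theorem}\label{thm:exact}
Fix an integer $k\geq2$ and real numbers $c\in(0,1)$ and $\eps,C>0$. Let $D$ be large, and let $Z\subset\Z^k$ satisfy $|Z|\leq(\log D)^C$. The probability that $\A\cap(D^c,D]$ has a $Z$-relation while $\A\cap(D^c,D^{1+\eps}]$ has no exact relation is $O(1/\log D)$, uniformly in $Z$.
\end{theorem}

The case $k=2$ shows the mechanism. A $Z$-relation expresses an element $x$, up to one of a few translations, as a signed sum of smaller elements. If these signed sums are sparse at the scale of $x$, it is unlikely that $\A$ contains such an $x$. If they are dense, Lemma~\ref{lem:signed} matches one of them with a signed sum of larger elements, and we have an exact relation. For general $k$ we argue in this way one coordinate at a time.

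\begin{proof}
Put $L=\lceil\log D\rceil$, $I=\N\cap(D^c,D^{1+\eps}]$ and $\A_D=\A\cap I$. Call a set $A\subseteq I$ \emph{bad} if $|A|\leq L^2$, the set $A\cap(D^c,D]$ has a $Z$-relation, and $A$ has no exact relation. Since $\E|\A_D|\ll L$, Markov's inequality reduces the theorem to the bound $\Prob(\A_D\text{ is bad})\ll1/L$.

\smallskip
\emph{Pivots.}
For each bad set $A$, fix a $Z$-relation $B_1,\ldots,B_k$ in $A\cap(D^c,D]$. Give each $a\in A$ the \emph{label} $\omega(a)\in\{0,1\}^k$ whose $i$-th coordinate records whether $a\in B_i$. Then
\begin{equation}\label{eq:relation}
 \sum_{a\in A}a\,\omega(a)\in Z+\Z\one.
\end{equation}
Call $a$ a \emph{pivot} if its label is outside the rational span of $\one$ and the labels of the larger elements of $A$. Let $x_1>\cdots>x_r$ be the pivots, so that $1\leq r\leq k-1$. Put $\omega_j=\omega(x_j)$, and let $N_j$ be the power of two with $N_j/2<x_j\leq N_j$. Thus $2D>N_1\geq\cdots\geq N_r>D^c$.

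We call $(\omega_j,N_j)_{j\leq r}$ the \emph{type} of $A$. There are $O(L^{k-1})$ types. So we may fix a type that occurs, and it suffices to show that $\A_D$ is a bad set of this type with probability $O(L^{-k})$.

Let $V$ be the span of the independent vectors $\one,\omega_1,\ldots,\omega_r$, and let $\Omega=V\cap\{0,1\}^k$. Choose a linear map $\phi=(\phi_1,\ldots,\phi_r):\Q^k\to\Q^r$, depending only on $\omega_1,\ldots,\omega_r$, which sends $\one$ to zero and $\omega_j$ to the $j$-th standard basis vector. Its kernel meets $V$ in $\Q\one$. Only $O(1)$ maps arise, so the coordinates of the vectors in $\phi(\Omega)$ are $O(1)$ and have a common denominator $q$ depending only on $k$.

All labels of a bad set of our type lie in $\Omega$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item for any two of the $k$ coordinates, some $\omega_j$ takes different values at them, since the sets $B_i$ are distinct;
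\item $\phi_j(\omega(a))=0$ whenever $a>N_j$, since $\omega(a)$ is then in the span of $\one,\omega_1,\ldots,\omega_{j-1}$.
\end{enumerate}

\smallskip
\emph{Cancelling one coordinate at a time.}
Let $\Lambda\geq3$ be an integer, to be chosen in terms of $k$ and $C$. Put $\lambda_j=\Lambda^{k+1-j}$ for $1\leq j\leq r+1$, and define
\[
 W_j=(N_jL^{\lambda_{j+1}},\,N_jL^{\lambda_j}]\cap\N
 \qquad(1\leq j\leq r).
\]
These sets are disjoint, and they lie in $I$ when $D$ is large. Write $W$ for their union and $W_{>j}=\bigcup_{i>j}W_i$. The elements of $W_j$ will be used to cancel the $j$-th coordinate.

For $S\subseteq I$, let $U_j(S)$ be the set of nonzero signed sums of $S\cap W_j$. Let $\Sigma_1(S)$ consist of the $t\in\Z^r$ that satisfy $|t_j|\leq N_jL^3$ for all $j$ and can be written as
\[
 t=\sum_{a\in S\setminus W}a\,\phi(\psi(a))
 \qquad\text{with }\psi:S\setminus W\to\Omega.
\]
For $j=1,\ldots,r$, define successively
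\begin{align*}
 \Sigma_{j+1}(S)&=\{(t_{j+1},\ldots,t_r):
     (t_j,\ldots,t_r)\in\Sigma_j(S)\text{ for some }t_j\in U_j(S)\},\\
 \Gamma_j(S)&=\{(t_j,\ldots,t_r)\in\Sigma_j(S):
     (t_{j+1},\ldots,t_r)\notin\Sigma_{j+1}(S)\}.
\end{align*}
The last set $\Sigma_{r+1}(S)$ is either empty or consists of the empty tuple.

Suppose that it is not empty. Then some $t\in\Sigma_1(S)$ has $t_j\in U_j(S)$ for every $j$. Write $-t_j=\sum_{a\in S\cap W_j}\eps_aa$ as a signed sum. Extend the map $\psi$ representing $t$ to all of $S$ by sending $a\in S\cap W_j$ to $\omega_j$, $\zero$ or $\one-\omega_j$ according as $\eps_a=1$, $0$ or $-1$. The vector $\sum_{a\in S}a\psi(a)$ then lies in $V\cap\ker\phi=\Q\one$, so the $k$ sets $\{a\in S:\psi(a)_i=1\}$ have the same sum. As $t_j\neq0$, one of $\omega_j$ and $\one-\omega_j$ is a value of $\psi$ for each $j$, and (a) shows that these sets are distinct. Hence $S$ has an exact relation.

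Consequently, if $S$ has no exact relation, then
\begin{equation}\label{eq:lost}
 \text{every }t\in\Sigma_1(S)\text{ has }
 (t_j,\ldots,t_r)\in\Gamma_j(S)\text{ for some }j.
\end{equation}
Indeed, one can take the largest $j\leq r$ with $(t_j,\ldots,t_r)\in\Sigma_j(S)$.

The sets $\Gamma_j(\A_D)$ are small on average. To see this, condition on $\A_D\setminus W_j$, which determines $\Sigma_j(\A_D)$. There are $O(L^{3k}N_{j+1}\cdots N_r)$ possible tuples $(t_{j+1},\ldots,t_r)$. For each of them, the fibre
\[
 E=\{t_j:(t_j,\ldots,t_r)\in\Sigma_j(\A_D)\}\subseteq[-N_jL^3,N_jL^3]
\]
contributes $|E|$ points to $\Gamma_j(\A_D)$ if it misses $U_j(\A_D)$, and none otherwise. By Lemma~\ref{lem:signed} with $N=N_jL^{\lambda_{j+1}}$ and $Y=N_jL^{\Lambda\lambda_{j+1}}$, its expected contribution is at most $1+100N_jL^{(2-\delta\Lambda)\lambda_{j+1}}$. The term $1$ is negligible because $N_j>D^c$. Thus
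\begin{equation}\label{eq:gamma}
 \E\bigl[\,|\Gamma_j(\A_D)|\bigm|\A_D\setminus W_j\bigr]
 \ll N_j\cdots N_r\,L^{3k+(2-\delta\Lambda)\lambda_{j+1}}.
\end{equation}

\smallskip
\emph{Counting the pivots.}
Fix $S\subseteq I$. We bound the number of bad sets $A$ of our type that leave $S$ when their pivots are removed. Consider one such $A$.

Any $q$ integers include a nonempty subfamily whose sum is divisible by $q$. Apply this repeatedly to the elements of $S\setminus W$ that carry a given label, until fewer than $q$ are left. The leftover elements, over all labels, form a set $S'$ with $|S'|<2^kq$, and
\[
 t=\sum_{a\in S\setminus(W\cup S')}a\,\phi(\omega(a))
\]
belongs to $\Z^r$. By (b) and $|S|\leq L^2$, we have $|t_j|\ll N_jL^2$ for each $j$. Hence $t\in\Sigma_1(S)$ for large $D$. The set $S$ has no exact relation, so \eqref{eq:lost} provides an index $j$ with $(t_j,\ldots,t_r)\in\Gamma_j(S)$. Applying $\phi$ to \eqref{eq:relation}, we find $z\in Z$ such that
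\begin{equation}\label{eq:pivots}
 x_i=\phi_i(z)-t_i-\sum_{a\in S'\cup(S\cap W_{>j})}a\,\phi_i(\omega(a))
 \qquad(j\leq i\leq r).
\end{equation}
The elements of $W_1,\ldots,W_j$ do not appear here, by (b), because they exceed $N_j\geq N_i$.

There are at most $L^{C_1}$ choices for $z$, the set $S'$ and the labels on $S'$, where $C_1$ depends on $k$ and $C$ but not on $\Lambda$. For each $j$ there are at most $2^{k|S\cap W_{>j}|}$ choices for the labels on $S\cap W_{>j}$, and at most $|\Gamma_j(S)|$ choices for $(t_j,\ldots,t_r)$. By \eqref{eq:pivots}, these choices determine $x_j,\ldots,x_r$. The remaining pivots can be chosen in at most $N_1\cdots N_{j-1}$ ways. The number of sets $A$ is therefore at most
\[
 L^{C_1}\sum_{j=1}^rN_1\cdots N_{j-1}\,|\Gamma_j(S)|\,2^{k|S\cap W_{>j}|}.
\]
Each of them satisfies
\[
 \Prob(\A_D=A)=\Prob(\A_D=S)\prod_{i=1}^r\frac1{x_i-1}
 \ll\frac{\Prob(\A_D=S)}{N_1\cdots N_r}.
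\]
Summing over $S$, we see that $\A_D$ is a bad set of our type with probability
\begin{equation}\label{eq:total}
 \ll L^{C_1}\sum_{j=1}^r
 \frac{\E\bigl[\,|\Gamma_j(\A_D)|\,2^{k|\A_D\cap W_{>j}|}\bigr]}{N_j\cdots N_r}.
\end{equation}

The factor $2^{k|\A_D\cap W_{>j}|}$ is determined by $\A_D\setminus W_j$. Since $\sum_{n\in W_i}1/n\leq(\lambda_i-\lambda_{i+1})\log L$, its mean is
\[
 \prod_{n\in W_{>j}}\Bigl(1+\frac{2^k-1}n\Bigr)\leq L^{2^k\lambda_{j+1}}.
\]
By \eqref{eq:gamma}, the expression in \eqref{eq:total} is thus
\[
 \ll\sum_{j=1}^rL^{C_1+3k+(2^k+2-\delta\Lambda)\lambda_{j+1}}.
\]
This is $O(L^{-k})$ if we choose $\Lambda$ with $\delta\Lambda\geq2^k+2+C_1+4k$.
\end{proof}

\section{From divisors to equal sums}\label{sec:divisors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that $\beta_k<1$. If two distinct subsets of $\A\cap[D^c,D]$ have the same sum, then some element of this set is a signed sum of smaller ones. For $0<c<1$, this has probability at most $D^{-c}\,\E\,3^{|\A\cap[D^c,D]|}\ll D^{2-3c}$. Hence $\beta_k\leq2/3$.

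Recall that $\alpha_k>0$. In view of \eqref{eq:lower}, it is enough to prove that
\begin{equation}\label{eq:goal}
 \beta_k\geq\frac a{1+a}\qquad\text{whenever }0<a<\alpha_k.
\end{equation}
Fix such an $a$. There is an exponent $b>a$ for which the set $\mathcal X$ of positive integers failing \eqref{eq:close}, with $b$ in place of $a$, has density zero. We include $1$ in $\mathcal X$. Let $T$ be a large real number, and put
\[
 K=T^a,\qquad D=2KT,\qquad y=e^T,\qquad y_0=\exp\bigl((\log T)^3\bigr).
\]
Below, \emph{with high probability} means with probability tending to one as $T\to\infty$.

We use two classical estimates, for which see \cite{Kouk}. The first is $\sum_{p\leq x}(\log p)/p\ll\log x$. The second, a consequence of the prime number theorem, is
\[
 \sum_{p\leq x}\frac1p=\log\log x+B+O\bigl(e^{-2c_0\sqrt{\log x}}\bigr)
 \qquad(x\geq2),
\]
with absolute constants $B$ and $c_0>0$. Since $\log(1+1/p)=1/p+O(p^{-2})$, there is a constant $\kappa>0$ such that
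\begin{equation}\label{eq:h}
 h(x):=\kappa\prod_{p\leq x}\Bigl(1+\frac1p\Bigr)
 =\log x+O\bigl(e^{-c_0\sqrt{\log x}}\bigr).
\end{equation}

\smallskip
\emph{A random integer with close divisors.}
Select each prime $p\leq y$ independently with probability $1/(p+1)$, and let $M$ be the product of the selected primes. Every possible value $m$ of $M$ satisfies
\[
 \Prob(M=m)=\frac{\kappa}{m\,h(y)}\ll\frac1{mT},
\]
and $\E\log M\ll T$. As $\mathcal X$ has density zero, partial summation gives $\sum_{m\in\mathcal X,\,m\leq x}1/m=o(\log x)$. For every fixed $R\geq1$, it follows that
\[
 \Prob(M\in\mathcal X)
 \leq\Prob(\log M>RT)+\sum_{m\in\mathcal X,\ m\leq e^{RT}}\Prob(M=m)
 \ll\frac1R+o(1),
\]
with an absolute implied constant. Hence $\Prob(M\in\mathcal X)\to0$. Also $\Prob(\log M\leq T^{a/b})\ll T^{a/b-1}\to0$. So, with high probability, $M$ has divisors
\begin{equation}\label{eq:divisors}
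 d_1<\cdots<d_k\leq d_1(1+1/K).
\end{equation}

\smallskip
\emph{Small primes.}
Let $M_0$ be the product of the selected primes $p\leq y_0$. We have $\E\,\tau(M_0)\ll h(y_0)\ll(\log T)^3$, so $\tau(M_0)\leq(\log D)^4$ with high probability.

Suppose that two divisors of $M_0$ have ratio in $(1,1+1/K]$, and write this ratio as $v/u$ in lowest terms. Then $uv\mid M_0$. For given $u$ there are at most $u/K$ possible $v$, and $\Prob(uv\mid M_0)\leq u^{-2}$ for each of them. Summing over the squarefree $u$ with no prime factor above $y_0$, we get a total probability $O(h(y_0)/K)=o(1)$. So, with high probability, $M_0$ has no such pair of divisors.

\smallskip
\emph{Large primes.}
We construct $\A$ and the remaining prime factors of $M$ together. Let $\Pi$ be a Poisson process on $(0,\infty)$ with intensity $dx/x$, independent of $M_0$. It meets an interval $(u,v]$ with probability $1-u/v$, independently for disjoint intervals. We may therefore take
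\[
 \A=\{\lceil x\rceil:x\in\Pi\}.
\]
The intervals $J_p=(Kh(p-1),Kh(p)]$ are disjoint, and $\Pi$ meets $J_p$ with probability $1/(p+1)$. So we may also declare a prime $p\in(y_0,y]$ to be selected exactly when $\Pi$ meets $J_p$.

By \eqref{eq:h} and the choice of $y_0$, both endpoints of $J_p$ are $K\log p+o(1)$, uniformly for $p>y_0$. For each selected $p>y_0$, round a point of $\Pi\cap J_p$ up to an integer $n_p$. For large $T$ we then have
\begin{equation}\label{eq:round}
 n_p\in\A\cap(K,D],\qquad|n_p-K\log p|\leq2.
\end{equation}
The integers $n_p$ are distinct unless $\Pi$ has two points in some interval $(i-1,i]$ with $i>K$, an event of probability $O(\sum_{i>K}i^{-2})=o(1)$. By Markov's inequality, with high probability at most $(\log D)^2$ primes are selected.

\smallskip
\emph{The relation.}
Suppose that all these high-probability events hold. Write the divisors in \eqref{eq:divisors} as $d_i=s_iu_i$, where $s_i\mid M_0$ and $u_i\mid M/M_0$. The $u_i$ are distinct, since otherwise two of the $s_i$ would have ratio in $(1,1+1/K]$. As they are squarefree, the sets $B_i=\{n_p:p\mid u_i\}$ are distinct too. Put $\ell=\lfloor K\log d_1\rfloor$. Then $0\leq K\log d_i-\ell\leq2$, and \eqref{eq:round} gives
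\[
 \Bigl|\sum_{n\in B_i}n-\ell+K\log s_i\Bigr|\leq2|B_i|+2\leq3(\log D)^2
 \qquad(1\leq i\leq k).
\]
Let $Z$ be the set of vectors in $\Z^k$ each of whose coordinates is within $3(\log D)^2$ of $-K\log s$ for some $s\mid M_0$. We have shown that, with high probability, $\A\cap(K,D]$ has a $Z$-relation.

The set $Z$ depends only on $M_0$, which is independent of $\A$. For large $T$ it satisfies $|Z|\leq(\log D)^{7k}$ whenever $\tau(M_0)\leq(\log D)^4$. Fix $0<c<a/(1+a)$ and $\eps>0$, so that $K>D^c$ for large $T$. Condition on a value of $M_0$ with $\tau(M_0)\leq(\log D)^4$, apply Theorem~\ref{thm:exact} with $C=7k$, and average over these values. We conclude that, with high probability, $\A\cap(D^c,D^{1+\eps}]$ has an exact relation.

As $T$ varies, $D^{1+\eps}$ takes all large real values. Hence $\beta_k\geq c/(1+\eps)$. Letting $\eps\to0$ and $c\to a/(1+a)$ gives \eqref{eq:goal}.
\end{proof}

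\section{Concluding Remark}

The proof of Theorem~\ref{thm:exact} uses no element beyond $W_1$, so it remains valid with $D^{1+\eps}$ replaced by $D(\log D)^{C'}$, where $C'$ depends on $k$ and $C$.

The papers \cite{HZ,MS} contain more than Theorem~\ref{thm:main}. Both prove that the weak and strict entropy thresholds of \cite{FGK} are equal, and Mao and Song also show that the integers satisfying \eqref{eq:close} have density zero when $a>\alpha_k$. We have not reproved these further statements. The argument above compares $\alpha_k$ and $\beta_k$ without describing either number, and the entropy framework remains the natural tool for computing their values.

\section*{Declaration on the use of AI}
This paper, including its proofs, was produced by an AI system.

\begin{thebibliography}{9}

\bibitem{Arratia}
R.~Arratia, \emph{On the amount of dependence in the prime factorization of a uniform random integer}, in: Contemporary Combinatorics, Bolyai Soc. Math. Stud. \textbf{10} (2002), 29--91; arXiv:1305.0941.

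\bibitem{EH}
P.~Erd\H{o}s and R.~R. Hall, \emph{The propinquity of divisors}, Bull. London Math. Soc. \textbf{11} (1979), 304--307.

\bibitem{FGK}
K.~Ford, B.~Green and D.~Koukoulopoulos, \emph{Equal sums in random sets and the concentration of divisors}, Invent. Math. \textbf{232} (2023), 1027--1160.

\bibitem{HZ}
J.~Hou and H.~Zhao, \emph{Equal subset sums and close divisors}, preprint (2026), arXiv:2609.26014.

\bibitem{Kouk}
D.~Koukoulopoulos, \emph{The Distribution of Prime Numbers}, Grad. Stud. Math. \textbf{203}, Amer. Math. Soc., Providence, RI, 2019.

\bibitem{MT84}
H.~Maier and G.~Tenenbaum, \emph{On the set of divisors of an integer}, Invent. Math. \textbf{76} (1984), 121--128.

\bibitem{MT09}
H.~Maier and G.~Tenenbaum, \emph{On the normal concentration of divisors, 2}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009), no.~3.

\bibitem{MS}
Y.~Mao and Y.~Song, \emph{Close divisors of typical integers: the Ford--Green--Koukoulopoulos conjecture}, preprint (2026), arXiv:2609.22296.

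\end{thebibliography}
\end{document}
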